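\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\add}{add}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\Si}{\Sigma}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oC}{\overline{\mathcal C}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
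\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cz}{{\mathcal Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Higgs categories via truncation and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higgs categories were introduced by Yilin Wu as models for cluster algebras with coefficients. He showed that the Higgs category of a suitable left $(n+1)$-Calabi--Yau morphism $B\to A$ is a Frobenius extriangulated category with an $n$-cluster-tilting object, and that its stable category is a generalized cluster category. His proof is a reduction to the theorem of Amiot and Guo, by means of a glued $t$-structure and silting reduction.

We give a short direct proof which needs none of these three ingredients. An object is moved into the fundamental domain by two ordinary truncations, one of a dg module and one of its $A$-dual. The theorem of Amiot and Guo is recovered as the case $B=0$.
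\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cluster categories of Buan--Marsh--Reineke--Reiten--Todorov \cite{BMRRT} model the acyclic cluster algebras of Fomin and Zelevinsky \cite{FZ}. Amiot \cite{Am} and Guo \cite{Guo} found a far larger supply of such categories. They proved that if $\Gamma$ is a smooth, connective, bimodule $(n+1)$-Calabi--Yau dg algebra with $\dim H^0(\Gamma)<\infty$, then $\cc_n(\Gamma)=\per\Gamma/\pvd\Gamma$ is Hom-finite and $n$-Calabi--Yau and has $\Gamma$ as an $n$-cluster-tilting object.

Coefficients call for projective-injective objects, as in the work of Geiss--Leclerc--Schr\"oer \cite{GLS}. Wu \cite{Wu} obtained such objects from the relative Calabi--Yau structures of Brav--Dyckerhoff \cite{BD}. His input is an integer $n\ge1$ and a morphism of dg algebras $f\colon B\to A$, possibly non-unital, such that
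\begin{itemize}
\item[1)] both dg algebras are homologically smooth,
\item[2)] $H^i(A)=0$ for $i>0$,
\item[3)] $f$ is endowed with a left $(n+1)$-Calabi--Yau structure,
\item[4)] $\dim H^0(A)<\infty$.
\end{itemize}
Put $e=f(1_B)$ and $\cp=\add(eA)$. Let $\pvd_B(A)$ be the category of perfectly valued dg $A$-modules $S$ with $Se$ acyclic. The \emph{relative cluster category} is the target of the quotient functor
\[
\pi\colon\per A\longrightarrow\cc_n(A,B)=\per A/\pvd_B(A).
\]
The \emph{Higgs category} $\ch$ is the essential image under $\pi$ of the \emph{relative fundamental domain}
\[
\cf^{rel}=\cz\cap(\add A*\Si\add A*\cdots*\Si^{n-1}\add A),
\]
where
\[
\cz=\{X\in\per A\mid \Hom(eA,\Si^iX)=0=\Hom(X,\Si^ieA)\text{ for all }i>0\}.
\]
Finally, let $p\colon A\to\oA$ be the homotopy cofiber of $f$, that is, the dg quotient of $A$ by $e$.

Our purpose is to give a simpler proof of the following result of Wu. Parts b)--d) form his main theorem \cite[Theorem 1.1]{Wu}; parts a) and e) are also due to him.

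\begin{Thm}[Theorems \ref{thm:domain}, \ref{thm:frobenius}, \ref{thm:stable}, Corollary \ref{cor:finite} and Proposition \ref{prop:cy}]\label{thm:main}
Assume that $f\colon B\to A$ satisfies {\rm 1)--4)}.
\begin{itemize}
\item[a)] The functor $\pi$ is fully faithful on $\cf^{rel}$, and $\ch=\pi(\cz)$ is closed under extensions in $\cc_n(A,B)$.
\item[b)] The extriangulated category $\ch$ is Frobenius, and its projective-injective objects are those of $\cp$.
\item[c)] The subcategory $\add A$ is $n$-cluster-tilting in $\ch$, and $\End_\ch(A)=H^0(A)$.
\item[d)] Extension of scalars along $p$ induces a triangle equivalence $\ch/[\cp]\iso\cc_n(\oA)$.
\item[e)] The category $\cc_n(A,B)$ is Hom-finite, and $\ch/[\cp]$ is $n$-Calabi--Yau.
\end{itemize}
\end{Thm}

The proof in \cite[Sections 4 and 5]{Wu} goes through $\oA$. It glues a relative $t$-structure along a recollement, applies silting reduction and simple-minded reduction, and lifts the results of Amiot and Guo from $\oA$ to $A$ through a chain of equivalences between shifted fundamental domains. Keller--Wu \cite{KW} then treated Jacobi-infinite ice quivers with potential. More recently, Wu \cite{Wu2} gave an axiomatic version, with one relative $t$-structure among the axioms and a second one obtained from the Iyama--Yang theory of Calabi--Yau triples \cite{IY18}, applied to the silting reduction. The graded version of Fan--Wu \cite{FW} likewise builds on \cite{IY18,IY20}. These three papers also cover Hom-infinite situations, which we do not consider.

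Our starting point is that no relative $t$-structure is needed. Write $X^*=\RHom_A(X,A)$. The two conditions defining $\cz$ say exactly that the \emph{ordinary} truncations $\tau_{>0}X$ and $\tau_{>0}(X^*)$ are killed by $e$. Hence for $X\in\cz$, the object
\[
\bigl(\tau_{\le n-1}\bigl((\tau_{\le0}X)^*\bigr)\bigr)^*
\]
is isomorphic to $X$ in $\cc_n(A,B)$, and a degree count shows that it lies in $\cf^{rel}$. This leads to a)--c) without any reference to $\oA$. For d), full faithfulness comes from the right exactness of a tensor product, and density from the fact that the image is a thick subcategory containing $\oA$.

Cutting out a fundamental domain by a truncation and a dual truncation is an old idea. Orlov \cite{Or} used it for graded Gorenstein algebras. Iyama and Yang \cite{IY20} formulated it in terms of two torsion pairs and deduced the fundamental domain of Amiot and Guo; their paper and \cite{Wu2} are the closest to ours in method. Our auxiliary lemmas are also known in some form. We indicate their sources and prove them all. Besides generalities on dg modules and Verdier quotients, we quote only two results: the description of the derived category of a dg quotient, and the triangulated structure of a stable category.

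Section~\ref{sec:prelim} collects this background. In Section~\ref{sec:cy}, we compute $S^*$ for $S\in\pvd_B(A)$, which is our only use of hypotheses 1) and 3). Section~\ref{sec:higgs} deals with the Higgs category and Section~\ref{sec:stable} with its stable category.

\section*{Notation and conventions}

We work over a field $k$ and put $D=\Hom_k(?,k)$. Subcategories are full and closed under isomorphisms. For a dg algebra $R$, we write $\cd(R)$ for the derived category of right dg modules, $\Hom_R$ for its morphism spaces and $\Si$ for its shift. Left modules are regarded as objects of $\cd(R^{op})$. The thick subcategory generated by $R$ is $\per R$, and $\pvd R$ consists of the modules with finite-dimensional total cohomology. For $\cx\subseteq\cd(R)$, the objects of $\cx$ with cohomology concentrated in degrees $\le a$ form the subcategory $\cx^{\le a}$; similarly for $\cx^{\ge a}$. We write $\cx*\cy$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to\Si X$ with $X\in\cx$ and $Y\in\cy$. The category $\add X$ consists of the summands of finite direct sums of copies of $X$, and $[\cp]$ is the ideal of morphisms factoring through $\cp$.

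\section{Preliminaries}\label{sec:prelim}

\subsection{Connective dg algebras}
Let $R$ be a \emph{connective} dg algebra, i.e.\ $H^i(R)=0$ for $i>0$. The following facts are standard (cf.\ \cite{Ke06} and \cite[Section 2]{KY}).
\begin{itemize}
\item[(D1)] The pair $(\cd(R)^{\le0},\cd(R)^{\ge0})$ is a $t$-structure with heart $\mathrm{Mod}\,H^0(R)$. We denote its truncation functors by $\tau_{\le a}$ and $\tau_{>a}$. The cohomology of a perfect module is bounded above.
\item[(D2)] The category $\per R$ is idempotent complete. The functors $\RHom_R(?,R)$ and $\RHom_{R^{op}}(?,R)$, both written $(?)^*$, are mutually inverse dualities between $\per R$ and $\per R^{op}$. We have $Y\lten_RX^*\iso\RHom_R(X,Y)$ for $X\in\per R$ and $Y\in\cd(R)$.
\item[(D3)] If $U\in\cd(R)^{\le0}$ and $V\in\cd(R^{op})^{\le0}$, then $U\lten_RV$ lies in $\cd(k)^{\le0}$, and its $H^0$ is $H^0(U)\otimes_{H^0(R)}H^0(V)$.
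\end{itemize}

\begin{Lem}[{cf.\ \cite[Proposition 2.5]{KY}}]\label{lem:finite}
Suppose that $\dim H^0(R)<\infty$ and $\pvd R\subseteq\per R$. Then $\per R$ is Hom-finite. Consequently, $\tau_{>a}X\in\pvd R$ and $\tau_{\le a}X\in\per R$ for all $X\in\per R$ and $a\in\mathbb Z$.
\end{Lem}

\begin{proof}
It suffices to show that each $H^i(R)$ is finite-dimensional. Let $m\ge1$ and assume this for $i>-m$. Then $\tau_{>-m}R\in\pvd R$, so $\tau_{\le-m}R$ is perfect. Since $I=DH^0(R)$ lies in $\pvd R$, the space
\[
\Hom_R(\tau_{\le-m}R,\Si^mI)=\Hom_{H^0(R)}(H^{-m}(R),I)=DH^{-m}(R)
\]
is finite-dimensional.
\end{proof}

\begin{Lem}[cf.\ \cite{Am,Guo}]\label{lem:amplitude}
Let $d\ge0$. A perfect module $X$ lies in $\add R*\Si\add R*\cdots*\Si^d\add R$ if and only if $X\in\cd(R)^{\le0}$ and $X^*\in\cd(R^{op})^{\le d}$.
\end{Lem}

\begin{proof}
The two bounds hold on $\Si^i\add R$ for $0\le i\le d$ and are stable under extensions. Conversely, suppose that they hold for $X$. Since $\Hom_R(X,X)=H^0(X\lten_RX^*)$ need not be controlled by (D3) when $d>0$, we first note that $H^0(X)$ is finitely generated over $H^0(R)$. Indeed, $X$ is compact, so the functor $\Hom_{H^0(R)}(H^0(X),?)=H^0(?\lten_RX^*)$ on $\mathrm{Mod}\,H^0(R)$ commutes with filtered colimits. Choose a triangle
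\[
X'\longrightarrow R^r\longrightarrow X\longrightarrow\Si X'
\]
whose middle map is surjective on $H^0$. Then $X'\in\cd(R)^{\le0}$. If $d=0$, the space $\Hom_R(X,\Si X')=H^1(X'\lten_RX^*)$ vanishes by (D3), so $X\in\add R$. If $d>0$, then $(X')^*$ is an extension of $\Si X^*$ by $R^r$ and so lies in $\cd(R^{op})^{\le d-1}$. We conclude by induction on $d$.
\end{proof}

\subsection{Verdier quotients}
Let $\cn$ be a thick subcategory of $\per R$. For $X,Y\in\per R$, consider the canonical map
\begin{equation}\label{eq:can}
\Hom_R(X,Y)\longrightarrow\Hom_{\per R/\cn}(X,Y).
\end{equation}
As in any Verdier quotient, it is bijective if $\Hom_R(X,\cn)=0$ or $\Hom_R(\cn,Y)=0$. We need the following variant.

\begin{Lem}[cf.\ \cite{Am,IY20}]\label{lem:roof}
Suppose that $\cn$ is stable under truncations. If $X\in\cd(R)^{\le a}$ and $\Hom_R(\cn^{\le a+1},Y)=0$, then \eqref{eq:can} is bijective.
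\end{Lem}

\begin{proof}
Let $s\colon X'\to X$ have its cone $N$ in $\cn$. The map $X\to N$ factors through $\tau_{\le a}N$, and we form a triangle
\[
\Si^{-1}\tau_{\le a}N\longrightarrow X''\xrightarrow{\ t\ }X\longrightarrow\tau_{\le a}N.
\]
The composite $X''\to X\to N$ vanishes, so $t=su$ for some $u$. Both outer terms lie in $\cn^{\le a+1}$, so $t$ induces a bijection $\Hom_R(X,Y)\to\Hom_R(X'',Y)$. Given $g\colon X'\to Y$, we can thus write $gu=ht$, and then $gs^{-1}=h$ in the quotient. This proves surjectivity. If $hs=0$, then $ht=0$ and so $h=0$. This proves injectivity.
\end{proof}

\subsection{Drinfeld dg quotients}\label{ss:quotient}
Let $A$ be a connective dg algebra, $e\in Z^0(A)$ an idempotent and $p\colon A\to\oA$ the dg quotient by $e$. The restriction functor $p_*\colon\cd(\oA)\to\cd(A)$ is fully faithful, and its essential image consists of the modules $Y$ with $Ye$ acyclic (\cite[Proposition 4.6]{Dr}; see also \cite[Section 2]{KY}). Its left adjoint $p^*=?\lten_A\oA$ therefore satisfies $p^*p_*\cong\mathrm{id}$ and $p^*(eA)=0$.

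For $Y\in\cd(A)$, the multiplication $Ye\lten_{eAe}eA\to Y$ has its source in the kernel of $p^*$ and its cone in the image of $p_*$. Hence it forms a triangle with the unit of the adjunction:
\begin{equation}\label{eq:unit}
Ye\lten_{eAe}eA\longrightarrow Y\longrightarrow p_*p^*Y\longrightarrow\Si(Ye\lten_{eAe}eA).
\end{equation}
By (D3), it follows that $p^*$ takes $\cd(A)^{\le0}$ to $\cd(\oA)^{\le0}$, that $\oA$ is connective, and that $H^0(\oA)$ is a quotient of $H^0(A)$.

\subsection{Frobenius extriangulated categories}\label{ss:frobenius}
An extension closed additive subcategory $\ce$ of a triangulated category $\ct$ is extriangulated \cite[Remark 2.18]{NP}. Its conflations are the triangles with three terms in $\ce$, and $\mathbb E(X,Y)=\Hom_\ct(X,\Si Y)$. An object $P$ is \emph{projective} if $\mathbb E(P,\ce)=0$ and \emph{injective} if $\mathbb E(\ce,P)=0$. One calls $\ce$ \emph{Frobenius} if these two conditions define the same subcategory $\cp$ and each $X\in\ce$ fits into conflations
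\[
X\langle-1\rangle\to P\to X\to\Si X\langle-1\rangle
\quad\text{and}\quad
X\to P'\to X\langle1\rangle\xrightarrow{\delta_X}\Si X
\]
with $P,P'\in\cp$.

In this case $\ce/[\cp]$ is triangulated (\cite[Section 7]{NP}; see also \cite[Theorem 4.2]{IYo}). Its shift is $\langle1\rangle$, defined on a morphism $u\colon X\to Y$ by $\delta_Y\circ u\langle1\rangle=\Si u\circ\delta_X$. Up to isomorphism, its triangles are the sequences $X\to Y\to Z\xrightarrow{w}X\langle1\rangle$ such that $X\to Y\to Z\xrightarrow{\delta_Xw}\Si X$ is a triangle of $\ct$. In particular, a triangle functor $F$ on $\ct$ with $F(\cp)=0$ induces a triangle functor on $\ce/[\cp]$, via the isomorphisms $F(\delta_X)$.

Following \cite[Section 3]{HLN}, put $\mathbb E^i(X,Y)=\mathbb E(X,Y\langle i-1\rangle)$ for $i\ge1$. This space is a quotient of $\Hom_\ce(X,Y\langle i\rangle)$. A functorially finite subcategory $\cm\subseteq\ce$ is \emph{$n$-cluster-tilting} if
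\begin{align*}
\cm&=\{X\in\ce\mid\mathbb E^i(X,\cm)=0\text{ for }0<i<n\}\\
&=\{X\in\ce\mid\mathbb E^i(\cm,X)=0\text{ for }0<i<n\}.
\end{align*}

\section{Relative Calabi--Yau structures}\label{sec:cy}

From now on, $f\colon B\to A$ satisfies 1)--4). For an $A$-bimodule $M$, put $M^\vee=\RHom_{A^e}(M,A^e)$, where $A^e=A\otimes A^{op}$. By definition \cite[Definition 4.11]{BD}, a left $(n+1)$-Calabi--Yau structure on $f$ identifies $\Si^{n+1}A^\vee$ with the cone of the multiplication map. All we retain from it is the resulting triangle of bimodules
\begin{equation}\label{eq:cy}
Ae\lten_BeA\longrightarrow A\longrightarrow\Si^{n+1}A^\vee\longrightarrow\Si(Ae\lten_BeA).
\end{equation}
This triangle and the hypotheses 1), 2), 4) are left-right symmetric. Hence everything proved below for right modules also holds for left modules. We abbreviate $\pvd_B(A)$ to $\cs$ and write $\cs_\ell\subseteq\pvd A^{op}$ for its analogue for left modules. Both are thick and stable under truncations.

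\begin{Prop}[{cf.\ \cite[Lemma 4.1]{Ke08}}]\label{prop:dual}
We have $\pvd A\subseteq\per A$, and there is a natural isomorphism
\[
S^*\cong\Si^{-n-1}DS\qquad\text{for $S$ in $\cs$ or in $\cs_\ell$.}
\]
In particular, the duality $(?)^*$ exchanges $\cs$ with $\cs_\ell$, and $\cs^{\le1}$ with $\cs_\ell^{\ge n}$.
\end{Prop}

\begin{proof}
Let $S\in\pvd A$. For each bimodule $M$, evaluation gives a natural morphism of left modules
\[
M^\vee\lten_ADS\longrightarrow\RHom_A(S\lten_AM,A).
\]
For $M=A^e$, the module $S\lten_AM=S\otimes_kA$ is perfect, and the morphism is the quasi-isomorphism $A\otimes_kDS\to\Hom_k(S,A)$. Both properties pass to the thick subcategory generated by $A^e$, which contains $A$ by smoothness. Thus $S$ is perfect and $S^*\cong A^\vee\lten_ADS$.

If $S\in\cs$, then $eA\lten_ADS=D(Se)$ is acyclic. Applying $?\lten_ADS$ to \eqref{eq:cy}, we obtain $DS\iso\Si^{n+1}S^*$. The case of $\cs_\ell$ is symmetric.
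\end{proof}

It follows that Lemma~\ref{lem:finite} applies to $A$ and to $A^{op}$.

\section{Relative fundamental domain and Higgs category}\label{sec:higgs}

\subsection{The relative fundamental domain}
Put $\cc=\cc_n(A,B)=\per A/\cs$. We have $\RHom_A(eA,X)=Xe$ and $\RHom_A(X,eA)=eX^*$. Together with Lemma~\ref{lem:amplitude}, this gives
\begin{align}
\cz&=\{X\in\per A\mid H^i(X)e=0=eH^i(X^*)\text{ for all }i>0\},\label{eq:Z}\\
\cf^{rel}&=\{X\in\cz\mid X\in\cd(A)^{\le0}\text{ and }X^*\in\cd(A^{op})^{\le n-1}\}.\label{eq:F}
\end{align}
Note that $\add A\subseteq\cf^{rel}$. By Proposition~\ref{prop:dual}, both $Se$ and $eS^*$ are acyclic for $S\in\cs$. In other words, $\Hom_A(eA,\cs)=0=\Hom_A(\cs,eA)$. Hence $\cs\subseteq\cz$, and $\pi$ is bijective on morphisms from or to shifts of $eA$. So $\cz$ is the preimage under $\pi$ of
\[
\ce=\{X\in\cc\mid\Hom_\cc(eA,\Si^iX)=0=\Hom_\cc(X,\Si^ieA)\text{ for all }i>0\}.
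\]
In particular, a perfect module which is isomorphic in $\cc$ to an object of $\cz$ lies in $\cz$.

\begin{Lem}\label{lem:hom}
Let $Y\in\per A$ satisfy $Y^*\in\cd(A^{op})^{\le n-1}$. Then $\Hom_A(\cs^{\le1},Y)=0$, and $\Hom_A(X,Y)\iso\Hom_\cc(X,Y)$ for all $X\in(\per A)^{\le0}$.
\end{Lem}

\begin{proof}
For $S\in\cs^{\le1}$ we have $S^*\in\cs_\ell^{\ge n}$, so $\Hom_A(S,Y)=\Hom_{A^{op}}(Y^*,S^*)=0$. Now apply Lemma~\ref{lem:roof} with $a=0$.
\end{proof}

\begin{Thm}\label{thm:domain}
The functor $\pi$ induces an equivalence $\cf^{rel}\iso\ce$. Thus $\ch=\ce=\pi(\cz)$ is Hom-finite and closed under extensions in $\cc$, and $\End_\ch(A)=H^0(A)$.
\end{Thm}

\begin{proof}
The functor is fully faithful by \eqref{eq:F} and Lemma~\ref{lem:hom}. Let $X\in\cz$. We look for an object of $\cf^{rel}$ isomorphic to $X$ in $\cc$.

\emph{Step 1: Truncating $X$.}
By Lemma~\ref{lem:finite} and \eqref{eq:Z}, the module $\tau_{>0}X$ lies in $\cs$. So we may replace $X$ by $\tau_{\le0}X$ and assume that $X\in\cz^{\le0}$.

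\emph{Step 2: Truncating $X^*$.}
For the same reason, and since $n\ge1$, the module $N=\tau_{>n-1}(X^*)$ lies in $\cs_\ell^{\ge n}$. Put $Y=(\tau_{\le n-1}(X^*))^*$. Dualizing the truncation triangle of $X^*$ gives a triangle
\[
N^*\longrightarrow X\longrightarrow Y\longrightarrow\Si N^*,
\]
where $N^*\in\cs^{\le1}$ by Proposition~\ref{prop:dual}. Hence $Y\cong X$ in $\cc$, and $Y\in\cz^{\le0}$. By construction, $Y^*\in\cd(A^{op})^{\le n-1}$. Thus $Y\in\cf^{rel}$ by \eqref{eq:F}.

The remaining claims follow, since $\per A$ is Hom-finite and the conditions defining $\ce$ are stable under extensions.
\end{proof}

\subsection{The Frobenius structure and the cluster-tilting object}
We use Theorem~\ref{thm:domain} to identify $\cp$ and $\add A$ with their images in $\ch$. They are closed under summands there, and they are functorially finite because $\ch$ is Hom-finite.

\begin{Thm}\label{thm:frobenius}
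The extriangulated category $\ch$ is Frobenius, its projective-injective objects are those of $\cp$, and $\add A$ is an $n$-cluster-tilting subcategory.
\end{Thm}

\begin{proof}
\emph{Step 1: $\ch$ is Frobenius.}
The objects of $\cp$ are projective and injective because $\ch=\ce$. Let $X\in\ch$ and complete a right $\cp$-approximation to a triangle $X'\to P\to X\to\Si X'$ of $\cc$. For $i>0$, we have exact sequences
\begin{gather*}
\Hom_\cc(eA,\Si^{i-1}P)\to\Hom_\cc(eA,\Si^{i-1}X)\to\Hom_\cc(eA,\Si^iX')\to0,\\
\Hom_\cc(P,\Si^ieA)\to\Hom_\cc(X',\Si^ieA)\to\Hom_\cc(X,\Si^{i+1}eA).
\end{gather*}
In the first one, the left map is onto for $i=1$ and has zero target for $i>1$. In the second one, the outer terms vanish. Hence $X'\in\ch$. If $X$ is projective, the triangle splits and $X\in\cp$. Dually, the cone of a left $\cp$-approximation of $X$ lies in $\ch$, and each injective object lies in $\cp$.

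\emph{Step 2: $\mathbb E^i(X,Y)\cong\Hom_\cc(X,\Si^iY)$ for $X,Y\in\ch$ and $i\ge1$.}
Since $\Hom_\cc(X,\Si^j\cp)=0$ for all $j\ge1$, the map $\delta_Y$ induces isomorphisms $\Hom_\cc(X,\Si^j(Y\langle1\rangle))\iso\Hom_\cc(X,\Si^{j+1}Y)$ for $j\ge1$. The claim follows by induction on $i$.

\emph{Step 3: $\add A$ is $n$-cluster-tilting.}
Let $X\in\cf^{rel}$ and $0<i<n$. Lemma~\ref{lem:hom} applies to $Y=\Si^iA$ and gives
\[
\mathbb E^i(X,A)=\Hom_\cc(X,\Si^iA)=\Hom_A(X,\Si^iA)=H^i(X^*).
\]
As $X^*\in\cd(A^{op})^{\le n-1}$, these spaces all vanish if and only if $X^*\in\cd(A^{op})^{\le0}$. By Lemma~\ref{lem:amplitude} with $d=0$, this means that $X\in\add A$.

By Proposition~\ref{prop:dual}, the functor $(?)^*$ induces a duality between $\cc$ and $\per A^{op}/\cs_\ell$. It sends $A$ to $A$, and by \eqref{eq:Z} and Theorem~\ref{thm:domain} it exchanges the two Higgs categories. So $\mathbb E^i(A,X)\cong\mathbb E^i(X^*,A)$. By the previous paragraph for left modules, these spaces vanish for $0<i<n$ if and only if $X\in\add A$.
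\end{proof}

\begin{Cor}\label{cor:finite}
The category $\cc$ is Hom-finite.
\end{Cor}

\begin{proof}
Since $A$ generates $\cc$ as a thick subcategory, it is enough to consider $\Hom_\cc(A,\Si^iA)$. For $i\le0$, this is $H^i(A)$ by Lemma~\ref{lem:hom}. For $i>0$, it is a quotient of $\Hom_\ch(A,A\langle i\rangle)$ by Step~2 above.
\end{proof}

\section{Relation with generalized cluster categories}\label{sec:stable}

By Section~\ref{ss:quotient}, the functors $p_*$ and $p^*$ restrict to mutually inverse equivalences between $\pvd\oA$ and $\cs$. In particular, $\pvd\oA=p^*(\cs)\subseteq\per\oA$, and $p^*$ induces a triangle functor
\[
p^*\colon\cc\longrightarrow\oC=\cc_n(\oA)=\per\oA/\pvd\oA.
\]

\subsection{The stable category}

\begin{Lem}[{cf.\ \cite[Lemma 3.4]{IY18}}]\label{lem:modP}
For $X,Y\in\cz$, the functor $p^*$ induces an isomorphism
\[
\Hom_A(X,Y)/[\cp](X,Y)\iso\Hom_{\oA}(p^*X,p^*Y).
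\]
\end{Lem}

\begin{proof}
Applying $\RHom_A(X,?)=?\lten_AX^*$ to \eqref{eq:unit}, we get a triangle
\[
Ye\lten_{eAe}eX^*\longrightarrow\RHom_A(X,Y)\longrightarrow\RHom_{\oA}(p^*X,p^*Y)\longrightarrow\Si(Ye\lten_{eAe}eX^*).
\]
By \eqref{eq:Z}, we can apply (D3) to the $eAe$-modules $Ye$ and $eX^*$. So the first term has vanishing $H^1$, and the cohomology sequence reads
\[
\Hom_A(eA,Y)\otimes_{H^0(eAe)}\Hom_A(X,eA)\to\Hom_A(X,Y)\to\Hom_{\oA}(p^*X,p^*Y)\to0.
\]
The first map is composition, whose image is $[\cp](X,Y)$.
\end{proof}

\begin{Thm}\label{thm:stable}
The functor $p^*$ induces a triangle equivalence $\ch/[\cp]\iso\oC$.
\end{Thm}

\begin{proof}
Since $p^*(\cp)=0$, we obtain a triangle functor $\ch/[\cp]\to\oC$ (Section~\ref{ss:frobenius}).

\emph{Step 1: It is fully faithful.}
Let $X,Y\in\cf^{rel}$. Each object of $(\pvd\oA)^{\le1}$ is of the form $p^*S$ with $S\in\cs^{\le1}\subseteq\cz$. By Lemma~\ref{lem:modP}, the space $\Hom_{\oA}(p^*S,p^*Y)$ is a quotient of $\Hom_A(S,Y)$, which vanishes by Lemma~\ref{lem:hom}. Moreover, $p^*X\in\cd(\oA)^{\le0}$. Now Lemma~\ref{lem:roof}, Lemma~\ref{lem:modP} and Theorem~\ref{thm:domain} give, in turn,
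\begin{align*}
\Hom_{\oC}(p^*X,p^*Y)&\cong\Hom_{\oA}(p^*X,p^*Y)\\
&\cong\Hom_A(X,Y)/[\cp](X,Y)\cong\Hom_{\ch/[\cp]}(X,Y).
\end{align*}

\emph{Step 2: It is dense.}
By Step 1, the essential image is a triangulated subcategory of $\oC$. It contains $\oA=p^*A$, so it suffices to show that it is closed under summands. Let $X\in\cf^{rel}$. By Step 1, the algebra $\End_{\oC}(p^*X)$ is a quotient of the finite-dimensional algebra $\End_A(X)$, so its idempotents lift to $\End_A(X)$. A lifted idempotent splits in $\per A$, and the corresponding summand of $X$ lies in $\cf^{rel}$ by \eqref{eq:Z} and \eqref{eq:F}.
\end{proof}

\subsection{The Calabi--Yau property}
Only the last assertion of Theorem~\ref{thm:main} remains. We prove it by an explicit form of Amiot's construction of a duality on a Verdier quotient \cite[Section 1]{Am}.

\begin{Prop}\label{prop:cy}
The category $\oC\simeq\ch/[\cp]$ is $n$-Calabi--Yau: there is a bifunctorial isomorphism $\Hom_{\oC}(X,Y)\cong D\Hom_{\oC}(Y,\Si^nX)$.
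\end{Prop}

\begin{proof}
For $S\in\cs$ and $V\in\cd(A)$, Proposition~\ref{prop:dual} gives
\[
D\RHom_A(S,V)\cong D(V\lten_AS^*)\cong\RHom_A(V,D(S^*))\cong\RHom_A(V,\Si^{n+1}S).
\]
Since $p_*$ is fully faithful, we deduce a bifunctorial isomorphism
\begin{equation}\label{eq:serre}
D\Hom_{\oA}(N,V)\cong\Hom_{\oA}(V,\Si^{n+1}N)\qquad(N\in\pvd\oA,\ V\in\cd(\oA)).
\end{equation}
Call an integer $c$ \emph{small} for $V\in\per\oA$ if $\Hom_{\oA}(V,\cd(\oA)^{\le c})=0$. By (D2) and (D3), this holds for all $c\ll0$. If $c$ is small for $V$, then \eqref{eq:serre} shows that $\Hom_{\oA}((\pvd\oA)^{\le c+1},V)=0$. So by Lemma~\ref{lem:roof},
\begin{equation}\label{eq:small}
\Hom_{\oA}(U,V)\iso\Hom_{\oC}(U,V)\qquad\text{for all }U\in(\per\oA)^{\le c}.
\end{equation}

Let $X,Y\in\per\oA$. Choose $a$ small for $Y$ and put $X'=\tau_{\le a}X$. By Lemma~\ref{lem:finite} for $\oA$, the module $X'$ is perfect and isomorphic to $X$ in $\oC$. Choose $b$ small for $X'\oplus\Si^nX'$. Again $\tau_{>b}Y\in\pvd\oA$ and $\tau_{\le b}Y\cong Y$ in $\oC$. Using the truncation triangle of $Y$ in the second and fourth lines, we get
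\begin{align*}
\Hom_{\oC}(X,Y)&\cong\Hom_{\oA}(X',Y)&&\text{by \eqref{eq:small}}\\
&\cong\Hom_{\oA}(X',\tau_{>b}Y)&&\text{as $b$ is small for $X'$}\\
&\cong D\Hom_{\oA}(\tau_{>b}Y,\Si^{n+1}X')&&\text{by \eqref{eq:serre}}\\
&\cong D\Hom_{\oA}(\tau_{\le b}Y,\Si^nX')&&\text{as $a$ is small for $Y$}\\
&\cong D\Hom_{\oC}(Y,\Si^nX)&&\text{by \eqref{eq:small}.}
\end{align*}
Each step is natural in the morphism $X'\to X$ and in the truncation triangle of $Y$. Hence the composite does not change when we decrease $b$, nor when we decrease $a$ and take $b$ small enough for both choices. It is thus independent of $a$ and $b$. As the same $a$ and $b$ can be used for finitely many objects, it is bifunctorial on $\per\oA$, and therefore on its localization $\oC$.
\end{proof}

\begin{Rem}
If $B=0$, then $e=0$ and $\ch=\cc_n(A)$, and the triangle \eqref{eq:cy} just says that $A$ is bimodule $(n+1)$-Calabi--Yau. In this case the arguments above prove the theorem of Amiot and Guo stated in the introduction.
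\end{Rem}

\end{document}
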